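\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\tVPA}{2\textsc{vpa}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\Sph}[3]{#1\text{-}\mathrm{Sph}(#2,#3)}
\newcommand{\col}{\operatorname{col}}
\newcommand{\nxt}{\mathord{\rightarrow}}
\newcommand{\prv}{\mathord{\leftarrow}}
\newcommand{\fw}[1]{\mathord{\curvearrowright}_{#1}}
\newcommand{\bw}[1]{\mathord{\curvearrowleft}_{#1}}

\begin{document}

\title[2-Stack Visibly Pushdown Automata and EMSO Logic]{A Short Proof that
2-Stack Visibly Pushdown Automata Capture EMSO Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bollig proved in 2008 that visibly pushdown automata with two unrestricted
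stacks recognize exactly the sets of nested words that are definable in
existential monadic second-order logic, and that formulas can be translated
into automata in elementary time. Most of his proof is spent on an automaton
that determines the neighborhood of every position.

We give a short proof of the full theorem. Our automaton guesses a coloring
and tests a single rule: nearby positions of the same color have equally
colored neighbors. The angle sum of a polygon shows that, under this rule,
distinct nearby positions never share a color. Colors can therefore serve as
names, and neighborhoods can be read off from them.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of B\"uchi and Elgot, finite automata and monadic second-order
(MSO) logic describe the same sets of words \cite{Buechi,Elgot}. Alur and
Madhusudan carried this over to \emph{visibly pushdown automata}, in which the
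input letter dictates whether to push or to pop \cite{AM04}. The input is then
a \emph{nested word}, a word with an additional edge from each push to the
matching pop \cite{AM09}.

La Torre, Madhusudan, and Parlato allowed several stacks and obtained an MSO
characterization for inputs with a bounded number of phases \cite{LMP}.
Carotenuto, Murano, and Peron studied a two-stack model in which a letter may
act on both stacks \cite{CMP}. For two stacks and no restriction on the inputs,
the expressive power was determined by Bollig \cite[Theorem~4.3]{Bollig08}: the
automata are effectively equivalent to existential MSO (EMSO) logic. He
combined this with a quantifier-alternation hierarchy to show that they cannot
be complemented, and he also treated infinite words.

Bollig's proof adapts a method developed for message-passing automata
\cite{BL06} and later used for data words \cite{Bollig11}. Hanf's Theorem
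reduces a first-order sentence to counting \emph{spheres}, i.e., neighborhoods
of bounded radius. So one needs an automaton that knows the sphere around each
position. In \cite{Bollig08}, a state of this automaton is a set of colored
spheres with two distinguished nodes each, and transitions are governed by
twelve conditions. Correctness is shown by checking these conditions on a
canonical run, and by inductively building homomorphisms in both directions
between the guessed sphere and the true one. We are not aware of another proof
of the theorem.

In this paper, we reprove the equivalence, including its complexity bound,
with an automaton that does not guess spheres at all. It is easy for an
automaton to learn which label lies at the end of a short walk. What it cannot
see directly is whether two walks end in the same \emph{position}. This would
be settled by a coloring in which distinct nearby positions have distinct
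colors, but checking such a coloring seems to require the very equality test
that is missing. Our main observation is that a formally weaker condition,
which compares colors only, is enough. We call a coloring \emph{coherent} if
nearby positions of the same color have equally colored neighbors. If two
distinct nearby positions shared a color, coherence would let us repeat the
path between them until it closes up. The result would be a simple polygon
that turns through $k$ times a multiple of $360^\circ$ for some $k\ge2$, which
is impossible.

Several ingredients are inherited. From \cite{Bollig08} come the reduction to
spheres, the use of colors, the idea of repeating a path, and the insight that
planarity forbids periodic cycles. In particular, Lemma~\ref{lem:cycle} below
is the strong form of \cite[Proposition~4.5]{Bollig08} that is announced there
in a footnote. That proposition is argued by describing a spiral; we give a
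complete proof from the angle sum. The labels at the ends of all short walks
form what is called a \emph{view} in the theory of anonymous networks
\cite{Angluin,YK}. Angle sums are a known tool for finite-state agents in the
plane \cite{Der,CDK}, and neighborhoods are recovered from colorings in a
different setting in \cite{Szegedy}. Our contribution is the coherence
criterion (Lemma~\ref{lem:coherent}) and the construction that it permits. The
only results we import are Hanf's Theorem, as in \cite{Bollig08}, and the angle
sum of a polygon.

\subsection*{Outline of the paper}
Section~\ref{sec:aut} defines the automata and nested words, and
Section~\ref{sec:logic} recalls the logic and Hanf's Theorem. The proof is in
Section~\ref{sec:main}. Section~\ref{sec:open} discusses what remains open.

\section{2-Stack Visibly Pushdown Automata}\label{sec:aut}

We write $[n]$ for $\{1,\ldots,n\}$. A \emph{2-stack call-return alphabet} is a
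finite set $\Sigma$ that is split into five disjoint, possibly empty parts: the
\emph{calls} $\Sigma_c^s$ and the \emph{returns} $\Sigma_r^s$ of each stack
$s\in\{1,2\}$, and the \emph{internal} letters.

\subsection{Automata}

\begin{defi}
A \emph{2-stack visibly pushdown automaton} (\tVPA) over $\Sigma$ has a finite
set $Q$ of states, sets of initial and of final states, a finite stack alphabet
with a special symbol $\bot$, and transitions from a state $q$ to a state $q'$
of three kinds.
\begin{itemize}
\item $(q,a,A,q')$ with $a\in\Sigma_c^s$ and $A\ne\bot$ pushes $A$ onto
stack~$s$.
\item $(q,a,A,q')$ with $a\in\Sigma_r^s$ pops $A$ from stack $s$ if
$A\neq\bot$. If $A=\bot$, it requires stack $s$ to be empty and leaves it so.
\item $(q,a,q')$ with $a$ internal does not touch the stacks.
\end{itemize}
\end{defi}

A run on a nonempty string starts in an initial state with empty stacks and
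takes one transition per letter. It is \emph{accepting} if its last state is
final, whatever the stacks then contain.

\subsection{Nested Words}

A string $\lambda(1)\ldots\lambda(n)\in\Sigma^+$ is identified with the
\emph{nested word} $W=([n],\lessdot,\mu,\lambda)$. Here, $\lessdot$ is the
successor relation and $\mu=\mu^1\cup\mu^2$. We have $(i,j)\in\mu^s$ if $i<j$,
$\lambda(i)\in\Sigma_c^s$, $\lambda(j)\in\Sigma_r^s$, and the calls and returns
of stack $s$ strictly between $i$ and $j$ form a balanced sequence of
parentheses. The following properties are immediate.
\begin{itemize}
\item[(N1)] A position belongs to at most one pair of $\mu$. Two pairs of the
same $\mu^s$ span intervals that are disjoint or nested.
\item[(N2)] In any run, the symbol pushed at $i$ is popped at $j$ iff
$(i,j)\in\mu$. So the unmatched returns are those that read $\bot$, and the
unmatched calls are those whose symbols are never popped.
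\end{itemize}
The set of nested words accepted by a \tVPA\ $\A$ is denoted by $\Lang(\A)$.

\section{Monadic Second-Order Logic and Hanf's Theorem}\label{sec:logic}

\emph{First-order} formulas over $\Sigma$ are built from the atoms
$\lambda(x)=a$, $x\lessdot y$, $\mu(x,y)$, $x=y$, and $x\in X$ by Boolean
connectives and quantification over positions. An \emph{EMSO sentence} is a
sentence $\varphi=\exists X_1\ldots\exists X_m\,\psi$ with $\psi$ first-order.
It defines the set $\Lang(\varphi)$ of nested words that satisfy it.

Distances are measured in the undirected graph with edges
$\mathord{\lessdot}\cup\mu$. In a nested word, this graph has degree at
most~$3$. The \emph{$r$-sphere} $\Sph{r}{W}{i}$ is the substructure induced by
the positions at distance at most $r$ from $i$, with $i$ marked as its
\emph{center}. We use Hanf's Theorem \cite{Hanf} in the effective form of
\cite{BK12}; see \cite{HKS} for the dependence on the signature. For nested
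words it reads as follows.

\begin{thm}\label{thm:hanf}
From $\Sigma$ and a first-order sentence over $\Sigma$, one can compute in
elementary time a Boolean combination of statements
\[
  \text{``at least $t_j$ positions have an $r_j$-sphere isomorphic to $S_j$''}
\]
that is equivalent to the sentence on all nested words. The numbers $r_j$ and
$t_j$ are elementary in the size of the input.
\end{thm}

\section{2-Stack Visibly Pushdown Automata vs.\ Logic}\label{sec:main}

\subsection{The Main Result}

As in \cite{Bollig08}, the theorem follows from the existence of an automaton
whose states reveal spheres.

\begin{prop}\label{prop:sphere}
From $\Sigma$ and $r\ge0$, one can compute in elementary time a \tVPA\ $\B_r$
over $\Sigma$ and a map $\eta$ from its states to finite structures with a
center such that
\begin{itemize}
\item $\B_r$ accepts every nested word, and
\item if an accepting run on $W$ is in state $q$ after reading position $i$,
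then $\eta(q)\cong\Sph{r}{W}{i}$.
\end{itemize}
\end{prop}

We derive the theorem first and prove the proposition afterwards.

\begin{thm}[Bollig]\label{thm:main}
For a set $\Lang$ of nested words over a 2-stack call-return alphabet $\Sigma$,
the following are equivalent:
\begin{enumerate}
\item $\Lang=\Lang(\A)$ for some \tVPA\ $\A$ over $\Sigma$.
\item $\Lang=\Lang(\varphi)$ for some EMSO sentence $\varphi$ over $\Sigma$.
\end{enumerate}
Both translations are effective. The automaton for $\varphi$ is computed in
elementary time and hence has elementary size.
\end{thm}

\begin{proof}
$(1)\Rightarrow(2)$. Use one set variable per transition to assign to each
position exactly one transition that reads its letter. A first-order formula
can say that the first transition leaves an initial state, the last one enters
a final state, consecutive transitions share their intermediate state, the two
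transitions of each pair in $\mu$ carry the same stack symbol, and unmatched
returns carry $\bot$. By (N2), these assignments are the accepting runs.

$(2)\Rightarrow(1)$. Let $\varphi=\exists X_1\ldots\exists X_m\,\psi$. Put
$\Sigma'=\Sigma\times2^{[m]}$, where $(a,M)$ acts on the stacks as $a$ does and
$M$ lists the variables that contain the position. Replacing the atoms
$\lambda(x)=a$ and $x\in X_k$ with disjunctions over letters of $\Sigma'$ turns
$\psi$ into a first-order sentence $\psi'$ over $\Sigma'$. Apply
Theorem~\ref{thm:hanf} to $\psi'$, and take $\B_r$ over $\Sigma'$, where $r$ is
the largest of the $r_j$.

For each $j$, add to the states a counter that starts at $0$ and stops at
$t_j$. It is incremented on entering a state $q$ such that the $r_j$-sphere
around the center of $\eta(q)$ is isomorphic to $S_j$. Accept if $\B_r$ accepts
and the counters satisfy the Boolean combination. By
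Proposition~\ref{prop:sphere}, this automaton recognizes $\Lang(\psi')$.
Replacing $(a,M)$ with $a$ in its transitions yields a \tVPA\ for
$\Lang(\varphi)$. Each of these steps takes elementary time.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:sphere}}

We move through a nested word along the six \emph{directions}
\[
  \Delta=\{\nxt,\ \fw1,\ \fw2,\ \prv,\ \bw1,\ \bw2\}.
\]
The first three, called \emph{forward}, follow an edge of $\lessdot$, $\mu^1$,
and $\mu^2$, respectively. The last three are their reverses, and $\bar d$
denotes the reverse of $d$. Every direction is an injective partial map on
positions. For $w\in\Delta^*$, let $i\cdot w$ be the position reached from $i$
by following $w$, and put $i\cdot w=\star$ if some step is impossible. The
positions at distance at most $R$ from $i$ are thus the $i\cdot w\neq\star$
with $|w|\le R$.

\subsubsection{Cycles Are Not Periodic}

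We recall the angle sum of a polygon: \emph{when a simple closed polygon is
traversed once, the signed angles through which one turns add up to
$\pm360^\circ$.} This is the familiar fact that the interior angles of a simple
$n$-gon add up to $(n-2)\cdot180^\circ$, and it is the polygonal case of
\cite{Hopf}.

\begin{lem}\label{lem:cycle}
Let $i_0,\ldots,i_{q-1}$ be distinct positions of a nested word, let $i_q=i_0$,
and let $i_{p+1}=i_p\cdot d_p$ for $0\le p<q$. Then $d_0\ldots d_{q-1}$ is not
of the form $u^k$ with $u\in\Delta^+$ and $k\ge2$.
\end{lem}

\begin{proof}
Suppose it is. Each direction always moves right or always moves left, so
$|u|\ge2$ and $q\ge4$.

Draw position $i$ at the point $(i,0)$ and each edge of $\lessdot$ as a unit
segment. Draw $(i,j)\in\mu^s$ as the rectangular bracket through $(i,0)$,
$(i,h)$, $(j,h)$, $(j,0)$, where $h=j-i$ for $s=1$ and $h=i-j$ for $s=2$. A
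bracket touches the axis only at its ends. By (N1), two brackets on the same
side lie next to each other or one strictly inside the other. So edges meet
only in common endpoints, and our cycle is drawn as a simple closed polygon.

The compass headings along an edge depend only on the direction taken:
\[
\begin{array}{cccccc}
 \nxt & \prv & \fw1 & \bw1 & \fw2 & \bw2\\[2pt]
 \mathsf{E} & \mathsf{W} & \mathsf{NES} & \mathsf{NWS} & \mathsf{SEN} &
 \mathsf{SWN}
\end{array}
\]
Hence the polygon has a sequence of headings of the form $v^k$. Each turn is
$0^\circ$ or $\pm90^\circ$ and is determined by the two headings involved. So
the turns add up to $k\theta$, where $\theta$ is their sum from the first
heading of one copy of $v$ to the first heading of the next. These two headings
are equal, so $\theta$ is a multiple of $360^\circ$. As $k\ge2$, we cannot have
$k\theta=\pm360^\circ$.
\end{proof}

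\subsubsection{Coherent Colorings Are Proper}

A \emph{coloring} of $W$ is a map $\chi\colon[n]\to[N]$, which we extend by
$\chi(\star)=\star$.

\begin{defi}
A coloring $\chi$ is \emph{$R$-proper} if, for all positions $i,j$ at distance
at most $R$,
\[
  \chi(i)=\chi(j)\ \Longrightarrow\ i=j.
\]
It is \emph{$R$-coherent} if, for all positions $i,j$ at distance at most $R$,
\[
  \chi(i)=\chi(j)\ \Longrightarrow\
  \chi(i\cdot d)=\chi(j\cdot d)\text{ for every }d\in\Delta.
\]
\end{defi}

\begin{lem}\label{lem:coherent}
A coloring of a nested word is $R$-proper iff it is $R$-coherent.
\end{lem}

\begin{proof}
A proper coloring is clearly coherent. Suppose that $\chi$ is $R$-coherent but
not $R$-proper. Choose two distinct positions of the same color whose distance
$m$ is least, so that $1\le m\le R$. Let $i_0,\ldots,i_m$ be a shortest path
between them, with directions $d_0,\ldots,d_{m-1}$. By the choice of $m$, the
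colors of $i_0,\ldots,i_{m-1}$ are distinct.

Continue this path periodically, setting $d_{p+m}=d_p$ and
$i_{p+1}=i_p\cdot d_p$. We claim that, for every $p\ge0$,
\[
  i_{p+m}\ne\star\quad\text{and}\quad\chi(i_{p+m})=\chi(i_p).
\]
This holds for $p=0$. If it holds for $p$, then $i_p$ and $i_{p+m}$ are equally
colored positions at distance at most $m$. Coherence in direction $d_p=d_{p+m}$
gives $\chi(i_{p+m+1})=\chi(i_{p+1})\ne\star$, which is the claim for $p+1$. It
follows that $\chi(i_p)=\chi(i_q)$ iff $p\equiv q\pmod m$.

As $W$ is finite, there is a least $q$ such that $i_q=i_p$ for some $p<q$.
Comparing colors, we get $p\equiv q\pmod m$. If $p>0$, then $d_{p-1}=d_{q-1}$,
and injectivity of this direction gives $i_{p-1}=i_{q-1}$, against the choice
of $q$. So $p=0$ and $q=km$, where $k\ge2$ because $i_m\ne i_0$. Thus,
$i_0,\ldots,i_{q-1}$ are distinct and form a cycle with directions
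$(d_0\ldots d_{m-1})^k$. This contradicts Lemma~\ref{lem:cycle}.
\end{proof}

\subsubsection{An Automaton for Views}

Fix a number $N$ of colors and a depth $D\ge1$. A \emph{view} is a map $f$ from
the strings $w\in\Delta^*$ with $|w|\le D$ to $(\Sigma\times[N])\cup\{\star\}$.
We write $\col(a,\gamma)=\gamma$ and $\col(\star)=\star$. Under a coloring
$\chi$, the \emph{view of position $i$} maps $w$ to
$(\lambda(i\cdot w),\chi(i\cdot w))$, or to $\star$ if $i\cdot w=\star$.

\begin{lem}\label{lem:views}
One can construct a \tVPA\ that enters a state containing a view at every step
and has the following property. A sequence $f_1,\ldots,f_n$ occurs along an
accepting run on $W$ iff there is a coloring $\chi\colon[n]\to[N]$ under which
each $f_i$ is the view of $i$.
\end{lem}

\begin{proof}
For views $f,g$, write $f\lhd_d g$ if $f(dw)=g(w)$ and $g(\bar dw)=f(w)$
whenever $|w|<D$. Call $f$ \emph{$d$-blocked} if $f(dw)=\star$ whenever
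$|w|<D$. The views of the positions under any coloring satisfy
\begin{itemize}
\item[(V1)] $f_i(\varepsilon)\in\{\lambda(i)\}\times[N]$,
\item[(V2)] $f_i\lhd_d f_j$ if $d$ is forward and $j=i\cdot d\neq\star$, and
\item[(V3)] $f_i$ is $d$-blocked if $i\cdot d=\star$.
\end{itemize}
Conversely, assume (V1)--(V3) and put $\chi(i)=\col f_i(\varepsilon)$. Then
$f_i(dw)$ is $f_{i\cdot d}(w)$ if $i\cdot d\ne\star$, and $\star$ otherwise. By
induction on the length of the argument, each $f_i$ is the view of $i$ under
$\chi$. So it suffices to guess views and check (V1)--(V3).

The states are the triples $(f,b_1,b_2)$ of a view and two bits, together with
an initial state in which both bits count as $0$. A stack symbol other than
$\bot$ consists of a view and a bit. On reading $a$, the automaton guesses the
view $g$ of its next state, with $g(\varepsilon)\in\{a\}\times[N]$. In the
initial state, it requires $g$ to be $\prv$-blocked. In state $(f,b_1,b_2)$, it
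requires $f\lhd_{\nxt}g$. Moreover, it does the following for each stack $s$.
\begin{itemize}
\item If $a\in\Sigma_c^s$, it pushes $(g,b_s)$ and then sets $b_s$ to $1$
unless $g$ is $\fw s$-blocked. If $a\notin\Sigma_c^s$, it requires $g$ to be
$\fw s$-blocked.
\item If it pops $(h,b)$ from stack $s$, it requires $h\lhd_{\fw s}g$ and resets
$b_s$ to $b$. If it pops nothing from stack $s$, it requires $g$ to be
$\bw s$-blocked.
\end{itemize}
The bits do not change otherwise. The final states are the $(f,0,0)$ in which
$f$ is $\nxt$-blocked.

By (N2), these tests are exactly (V1)--(V3), apart from (V3) for an unmatched
call of stack $s$ and $d=\fw s$. This case is handled by the bits. At every
moment, $b_s=1$ iff some view on stack $s$ is not $\fw s$-blocked, and the views
left on the stacks at the end are those of the unmatched calls.
\end{proof}

\subsubsection{The Construction}

Let $R=2r+1$, $N=4^R$, and $D=R+1$. We obtain $\B_r$ from the automaton of
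Lemma~\ref{lem:views} by deleting all states whose view $f$ violates the rule
\[
  \col f(w)=\col f(\varepsilon)\ \Longrightarrow\ \col f(wd)=\col f(d)
  \qquad(|w|\le R,\ d\in\Delta).
\]
The views of all positions obey this rule iff the coloring is $R$-coherent. By
Lemma~\ref{lem:coherent}, the accepting runs of $\B_r$ therefore carry exactly
the views of the $R$-proper colorings.

Such a coloring always exists. As the degree is at most $3$, fewer than $4^R$
other positions lie within distance $R$ of a given one, so we can color
greedily. Hence $\B_r$ accepts every nested word.

For a state $q$ with view $f$, let $\eta(q)$ have the universe
\[
  U=\{\col f(u)\mid |u|\le r\}\setminus\{\star\}
\]
and the center $\col f(\varepsilon)$. Whenever $|u|\le r$ and
$f(u)=(a,\gamma)$, label $\gamma$ with $a$. If, in addition, $d$ is forward and
$\gamma'=\col f(ud)$ lies in $U$, add an edge $(\gamma,\gamma')$, to $\lessdot$
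if $d=\nxt$ and to $\mu$ otherwise. On states that occur at no position of an
accepting run, the value of $\eta$ is irrelevant.

Let $f$ be the view of $i$ under an $R$-proper coloring $\chi$. We check that
$\chi$ is an isomorphism from $\Sph{r}{W}{i}$ to $\eta(q)$. Two positions of the
sphere are at distance at most $2r$, so $\chi$ maps the sphere bijectively onto
$U$, preserving labels and the center. Let $j=i\cdot u$ with $|u|\le r$, and let
$j'$ be in the sphere. If $j\cdot d\neq\star$, then $j\cdot d$ is at distance at
most $2r+1=R$ from $j'$. Therefore,
\[
  j\cdot d=j'\iff\chi(j\cdot d)=\chi(j')\iff\col f(ud)=\chi(j'),
\]
so the edges agree as well.

Finally, there are at most $(|\Sigma|N+1)^{7^D}$ views, which is doubly
exponential in $r$. The automaton and $\eta$ can be written down in time
polynomial in this bound. This proves Proposition~\ref{prop:sphere} and, with
it, Theorem~\ref{thm:main}.\qed

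\begin{rem}
The alphabets of \cite{CMP}, where one letter may act on both stacks, are left
as a question in \cite{Bollig08}. The proof covers them if the logic has
separate predicates for $\mu^1$ and $\mu^2$. A position may now be an end of two
brackets, one on each side of the axis, so the degree is at most $4$ and we take
$N=5^R$. Edges still meet only in common endpoints, and the automaton of
Lemma~\ref{lem:views} already treats the two stacks independently.
\end{rem}

\section{Open Problems}\label{sec:open}

Apart from constants, the number of stacks enters the proof only through
Lemma~\ref{lem:cycle}. That lemma fails for three stacks, by an example in
\cite{Bollig08}. Our argument thus leaves open whether automata with three or
more stacks capture EMSO logic. It would suffice to find, for every $R$, an
automaton that accepts only $R$-proper colorings and at least one for each
nested word.

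Bollig conjectures that first-order sentences can be translated into
unambiguous \tVPA. Our automaton $\B_r$ has exactly one accepting run for each
$R$-proper coloring. The conjecture would therefore follow if an unambiguous
automaton could single out one such coloring of every nested word.

\begin{thebibliography}{99}

\bibitem{AM04}
R.~Alur and P.~Madhusudan.
Visibly pushdown languages.
In \emph{STOC 2004}, pages 202--211.

\bibitem{AM09}
R.~Alur and P.~Madhusudan.
Adding nesting structure to words.
\emph{Journal of the ACM}, 56(3), 2009.

\bibitem{Angluin}
D.~Angluin.
Local and global properties in networks of processors.
In \emph{STOC 1980}, pages 82--93.

\bibitem{Bollig08}
B.~Bollig.
On the expressive power of 2-stack visibly pushdown automata.
\emph{Logical Methods in Computer Science}, 4(4:16):1--35, 2008.

\bibitem{Bollig11}
B.~Bollig.
An automaton over data words that captures EMSO logic.
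In \emph{CONCUR 2011}. arXiv:1101.4475.

\bibitem{BK12}
B.~Bollig and D.~Kuske.
An optimal construction of Hanf sentences.
\emph{Journal of Applied Logic}, 10:179--186, 2012.

\bibitem{BL06}
B.~Bollig and M.~Leucker.
Message-passing automata are expressively equivalent to EMSO logic.
\emph{Theoretical Computer Science}, 358(2--3):150--172, 2006.

\bibitem{Buechi}
J.~R. B\"uchi.
Weak second-order arithmetic and finite automata.
\emph{Z. Math. Logik Grundlag. Math.}, 6:66--92, 1960.

\bibitem{CMP}
D.~Carotenuto, A.~Murano, and A.~Peron.
2-visibly pushdown automata.
In \emph{DLT 2007}, LNCS 4588, pages 132--144.

\bibitem{CDK}
J.~Chalopin, S.~Das, and M.~Kokkou.
Deterministic self-stabilising leader election for programmable matter with
constant memory.
arXiv:2408.08775, 2024.

\bibitem{Der}
Z.~Derakhshandeh et al.
Leader election and shape formation with self-organizing programmable matter.
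arXiv:1503.07991, 2015.

\bibitem{Elgot}
C.~C. Elgot.
Decision problems of finite automata design and related arithmetics.
\emph{Trans. Amer. Math. Soc.}, 98:21--52, 1961.

\bibitem{Hanf}
W.~Hanf.
Model-theoretic methods in the study of elementary logic.
In \emph{The Theory of Models}. North-Holland, 1965.

\bibitem{HKS}
L.~Heimberg, D.~Kuske, and N.~Schweikardt.
Hanf normal form for first-order logic with unary counting quantifiers.
In \emph{LICS 2016}, pages 277--286.

\bibitem{Hopf}
H.~Hopf.
\"Uber die Drehung der Tangenten und Sehnen ebener Kurven.
\emph{Compositio Mathematica}, 2:50--62, 1935.

\bibitem{LMP}
S.~La Torre, P.~Madhusudan, and G.~Parlato.
A robust class of context-sensitive languages.
In \emph{LICS 2007}, pages 161--170.

\bibitem{Szegedy}
B.~Szegedy.
Star observations in bounded-degree graphs.
arXiv:2605.10785, 2026.

\bibitem{YK}
M.~Yamashita and T.~Kameda.
Computing on anonymous networks: Part I---Characterizing the solvable cases.
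\emph{IEEE Transactions on Parallel and Distributed Systems}, 7(1):69--89, 1996.

\end{thebibliography}

\end{document}
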